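\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\LL{{\mathcal L}_\eps}
\def\AA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\ud{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Uniform diffusive expansion of the neutron transport equation\\ in non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the diffusive expansion of the neutron transport equation with in-flow boundary
condition, in the supremum norm and including the kinetic boundary layer, in every bounded
smooth open subset of $\R^d$, $d\ge2$. No convexity is assumed, the scattering may be
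inhomogeneous and anisotropic, and the remainder has the optimal order of the mean free path.
We also compute the term that is missing from the classical expansion, which Wu and Guo showed
to be false, and we determine exactly when the classical expansion is valid. Our main result,
Theorem \ref{thm:main}, goes beyond the uniform expansions for convex domains in
\cite{Wu20,Wu21} and the $L^2$ estimate for non-convex domains in \cite{GW23}. The proof
adapts a half-space comparison that Lee and Park \cite{LP25} used for the spectral heat content
of L\'evy processes.
\end{abstract}

\section{Introduction}

The neutron transport equation governs the density $u_\eps(x,w)$ of particles that are located
at $x\in D\subset\R^d$, move in a direction $w$ of the unit sphere $\S$, and are scattered after
flights of mean length $\eps$. Its simplest steady form is
\begin{equation}\label{e:iso}
\eps\, w\cdot\nabla_x u_\eps+u_\eps-\overline{u_\eps}=0 \ \text{ in } D\times\S,\qquad
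u_\eps(y,w)=g(y,w)\ \text{ if } y\in\partial D,\ w\cdot\nu(y)<0,
\end{equation}
where the bar is the average over $w$ and $\nu$ is the outer unit normal. For small $\eps$ one
expects $u_\eps\approx U+\Phi$, with a harmonic function $U$ and a boundary layer $\Phi$ that
solves a half-space problem, the Milne problem. This expansion goes back to Larsen and Keller
\cite{LK74} and to Bensoussan, Lions and Papanicolaou \cite{BLP79} (see also \cite{BSS84}). It
was long regarded as valid in $L^\infty$ with an error $O(\eps)$.

Wu and Guo \cite{WG15} discovered that it is false already in the disc: near grazing directions
the error does not tend to zero. They introduced a Milne problem with a geometric correction.
This led to uniform expansions in the disc \cite{WG15}, in the annulus \cite{WYG16}, and in convex
domains of dimension two and three \cite{Wu20,Wu21} (see \cite{GW17} for diffuse reflection).
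At a concave part of the boundary the corrected layer is discontinuous, and the regularity theory
behind the convex results is not available. Guo and Wu \cite{GW23} single out this obstacle. For
non-convex domains they prove $\|u_\eps-U\|_{L^2}\le c\eps^{1/2}$, an estimate whose error is as
large as the layer itself. As far as we know, the uniform expansion in a general non-convex domain
has remained open.

In this paper we solve this problem. We show that curvature affects the leading order only through
the last flight of the particle, the one that ends at the point of observation. All earlier flights
are correctly described by the flat Milne problem. If the last flight is computed in $D$ itself,
the expansion holds uniformly with an error $O(\eps)$. The effect of that flight can also be written
in closed form, as the following special case of Theorem \ref{thm:main} shows.

\begin{example}
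Let $D$ be a bounded smooth open set, let $g$ be smooth, and let $u_\eps$ solve \eqref{e:iso}.
Write a point near the boundary as $x=y-\eps\eta\,\nu(y)$ with $y\in\partial D$. Let $\tau$ and
$\tau_0$ be the times at which the ray $s\mapsto x-\eps sw$ leaves $D$ and the tangent half-space
at $y$, respectively. Then, uniformly in $x$ and $w$,
\[
u_\eps(x,w)=U(x)+\Phi(y,\eta,w)
+\big(e^{-\tau}-e^{-\tau_0}\big)\big(g(y,w)-U(y)-\overline\Phi(y,0)\big)
+O\big(\eps\log(1/\eps)\big).
\]
For the spatial density no correction is needed:
$\overline{u_\eps}(x)=U(x)+\overline\Phi(y,\eta)+O(\eps)$.
\end{example}

Our results add to the literature in four ways. First, convexity is removed, in all dimensions and
for inhomogeneous, anisotropic scattering. Second, the remainder $O(\eps)$ is optimal. It appears
to be new even for general convex domains, where the remainders in \cite{Wu20,Wu21} are fractional
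powers of $\eps$. Third, we find a dichotomy for the classical expansion. Either its error is
$O(\eps\log(1/\eps))$ uniformly, or its error in $L^p$ has the exact order $\eps^{3/p}$ for every
$3\le p\le\infty$. Finally, the argument needs little regularity. It covers \eqref{e:iso} in
$C^{1,1}$ open sets with Lipschitz data (Theorem \ref{thm:rough}), and it extends to the evolution
problem (Example \ref{ex:time}).

The main idea comes from the work of Lee and Park on the spectral heat content of L\'evy processes
\cite[Section 3]{LP25}. They place $D$ between an inner ball and the complement of an outer ball,
and compare the exit from $D$ with the exit of the normal projection from a half-line. The
tangential motion can change the outcome only if it covers the square root of the normal distance.
They bound the probability of this event only after integrating over the starting point, and it
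is then negligible. We apply the same comparison to a single flight (Lemma \ref{l:half}). For a
fixed grazing direction it fails, and this failure is the counterexample of \cite{WG15}. After
integration over the direction its cost is $O(\eps)$, whatever the sign of the curvature.

Every collision performs such an integration. We therefore insert the scattering term of the flat
Milne solution as a source into the exact free transport in $D$. The resulting layer solves the
full equation up to an error $O(\eps)$ that is concentrated within a few mean free paths of the
boundary (Lemma \ref{l:layer}), and it is never differentiated across the characteristics. A
barrier shows that errors of this kind do not accumulate (Lemma \ref{l:stab}).

The other ingredients are known. Improving an approximate solution by one exact iteration is a
standard device for integral equations \cite{Sl76}. Our barriers are perturbed test functions in the
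sense of \cite{BLP79,Ev89}. Dematt\`e and Vel\'azquez \cite{DV23} used the integral equation for
$\overline{u_\eps}$ and the maximum principle to obtain the interior limit in convex domains. A
sublayer of thickness $\eps^2$ around a convex body was found by formal and numerical methods in
rarefied gas dynamics \cite{So73,ST92}; the extra term above is its analogue.

Section \ref{s:prelim} fixes the setting and states the results, which are proved in Section
\ref{s:proofs}. Section \ref{s:ex} contains examples and applications. The facts that we need about
the flat Milne problem are proved in Section \ref{s:app}.

Throughout, $c,c_1,c_2,\dots$ are positive constants that do not depend on $\eps$ and may change
from line to line, and $\eps$ is sufficiently small. We write $\|\cdot\|_p$ for the norm of
$L^p(D\times\S)$, $\|\cdot\|_\infty$ for the supremum, and $\delta_D(x)$ for the distance from $x$ to
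$\partial D$. We set $\ell(r)=\log(2+1/r)$. The function $\ell$ decreases, $r\ell(r)$ increases, and
\begin{equation}\label{e:ell}
\ell(rs)\le\ell(r)+\log^+(1/s),\qquad r,s>0 .
\end{equation}

\section{Preliminaries}\label{s:prelim}

Let $d\ge2$, let $\ud w$ be the uniform probability measure on $\S$, and let
$\overline v=\int v\ud w$. We work under the following assumptions.
\begin{enumerate}
\item[(A)] \textbf{Scattering kernel.} The function $k\in C^\infty(\overline D\times\S\times\S)$
satisfies $k(x,w,w')=k(x,w',w)$ and $0<k_0\le k\le k_1$.
\item[(B)] \textbf{Domain and data.} The set $D\subset\R^d$ is bounded and open, with $C^\infty$
boundary. Moreover, $f\in C^\infty(\overline D\times\S)$ and $g\in C^\infty(\partial D\times\S)$.
\end{enumerate}
Every bounded $C^{1,1}$ open set satisfies the \emph{$R$-ball condition} for some $R>0$:
\begin{equation}\label{e:ball}
B(y-R\nu(y),R)\subset D\quad\text{and}\quad B(y+R\nu(y),R)\subset\R^d\setminus\overline D,
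\qquad y\in\partial D.
\end{equation}
Define
\[
K_xv(w)=\int k(x,w,w')v(w')\ud w',\qquad \sigma(x,w)=K_x1(w),\qquad L_xv=\sigma v-K_xv .
\]
We study the problem
\begin{equation}\label{e:main}
\LL u_\eps:=\eps\,w\cdot\nabla_xu_\eps+L_xu_\eps=\eps^2f\ \text{ in }D\times\S,\qquad
u_\eps=g\ \text{ where } w\cdot\nu<0 .
\end{equation}
The choice $k\equiv1$, $f=0$ gives \eqref{e:iso}.

Solutions are understood along characteristics. For $(x,w)\in D\times\S$ put
\[
x_s=x-\eps sw,\qquad \tau=\inf\{s>0:x_s\notin D\},\qquad
E_s=\exp\Big(-\int_0^s\sigma(x_r,w)\ud r\Big),
\]
and
\[
T_\eps[h,b](x,w)=E_\tau\,h(x_\tau,w)+\int_0^\tau E_s\,b(x_s,w)\ud s .
\]
A bounded Borel function $u$ is a \emph{solution with boundary value $h$ and source $b$} if
$u=T_\eps[h,K_xu+b]$ on $D\times\S$. The map $u\mapsto T_\eps[0,K_xu]$ preserves positivity, and its
norm is at most $1-e^{-k_1\operatorname{diam}(D)/\eps}<1$. Hence there is exactly one solution for
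bounded Borel $h$ and $b$, and it increases with $h$ and $b$. We refer to this as the comparison
principle. A function $u\in C^1(\overline D\times\S)$ is the solution with its own boundary value
and source $\LL u$.

Next we introduce the diffusion operator. The operator $v\mapsto L_xv+k_0\overline v$ is invertible
on $C(\S)$ by a Neumann series, because the kernel $k-k_0$ is nonnegative and has mass $\sigma-k_0$.
Also $\overline{L_xv}=0$ by symmetry. So if $\overline h=0$, the equation $L_xv=h$ has a unique
solution $v=L_x^{-1}h$ with $\overline v=0$. If $h$ is smooth in $(x,w)$, then $v$ is a smooth
$C(\S)$-valued function of $x$, and $v=(h+K_xv)/\sigma$ shows that it is jointly smooth. Let
\[
\chi=L_x^{-1}w,\qquad A(x)=\int w\otimes\chi\ud w,\qquad \AA F=-\operatorname{div}(A\nabla F).
\]
The matrix $A$ is symmetric and positive definite, since
$\int vL_xv\ud w=\frac12\iint k\,(v(w)-v(w'))^2\ud w\ud w'$.

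We turn to the Milne problem. For $y\in\partial D$, $\eta\ge0$ and $w\in\S$, set
\[
\mu=-w\cdot\nu(y),\qquad \tau_0=\eta/\mu\ \text{ if }\mu>0,\qquad \tau_0=\infty\ \text{ if }\mu\le0 .
\]
Whenever a boundary point $y$ is specified, $\sigma$ without arguments means $\sigma(y,w)$. Let
\[
T_0[h,b](\eta,w)=e^{-\sigma\tau_0}h(w)+\int_0^{\tau_0}e^{-\sigma s}\,b(\eta-s\mu,w)\ud s .
\]
The Milne problem at $y$ is $\mu\partial_\eta v+L_yv=0$, with $v(0,w)=g(y,w)$ for $\mu>0$. Its
integral form is $v=T_0[g(y,\cdot),K_yv]$. By Proposition \ref{p:milne} it has a unique bounded
solution, and
\[
v=m(y)+\Phi(y,\eta,w),\qquad \Phi\to0\ \text{ as }\eta\to\infty .
\]
Let $q(y,\eta,\cdot)=K_y\Phi(y,\eta,\cdot)$, so that $\Phi=T_0[g-m,q]$. By Propositions \ref{p:milne}
and \ref{p:reg}, $m$ is smooth, and there is $\lambda\in(0,k_0/2]$ such that
\begin{align}
|\Phi(y,\eta,w)|+|q(y,\eta,w)|&\le ce^{-\lambda\eta},\label{e:q1}\\
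|q(y,\eta,w)-q(y',\eta,w')|&\le c\,(|y-y'|+|w-w'|)\,e^{-\lambda\eta},\label{e:q2}\\
|q(y,\eta_2,w)-q(y,\eta_1,w)|&\le c\,(\eta_2-\eta_1)\,\ell(\eta_2)\,e^{-\lambda\eta_1},
\qquad 0\le\eta_1<\eta_2 .\label{e:q3}
\end{align}
We also define the Lipschitz function
\[
J(y,w)=g(y,w)-m(y)-q(y,0,w)/\sigma(y,w).
\]
For a tangent direction $w$, it is the jump of $\Phi(y,0,\cdot)$ across $\mu=0$.

Now we can name the terms of the expansion. The interior term $U\in C^\infty(\overline D)$ solves
\[
\AA U=\overline f\ \text{ in }D,\qquad U=m\ \text{ on }\partial D .
\]
For $x\in D$ we always write $\eta=\delta_D(x)/\eps$. If $x$ lies in the collar
$\CC=\{x\in D:\delta_D(x)<R/2\}$, then $y$ denotes its nearest boundary point. On $\CC\times\S$ let
\[
\Phi_\eps(x,w)=\Phi(y,\eta,w),\qquad q_\eps(x,w)=q(y,\eta,w),\qquad
G_\eps(x,w)=\big(e^{-\sigma\tau}-e^{-\sigma\tau_0}\big)J(y,w),
\]
and extend these three functions by zero. The classical boundary layer is $\Phi_\eps$. Our boundary
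layer is
\begin{equation}\label{e:B}
B_\eps=T_\eps[g-m,q_\eps].
\end{equation}
It is obtained from the flat Milne solution by a single integration along a segment. Finally, let
$\Sigma$ be the closure of the set of points where the second fundamental form of $\partial D$ is
not zero, and let $\Gamma=\{(y,w)\in\Sigma\times\S:\ w\cdot\nu(y)=0\}$.

\begin{thm}\label{thm:main}
Assume {\rm (A)} and {\rm (B)}, and let $u_\eps$ solve \eqref{e:main}.
\begin{enumerate}[{\rm (1)}]
\item We have $\|u_\eps-U-B_\eps\|_\infty\le c\eps$.
\item We have
\[
\|u_\eps-U-\Phi_\eps-G_\eps\|_\infty\le c\eps\log(1/\eps)
\quad\text{and}\quad
\sup_{x\in D}\int|u_\eps-U-\Phi_\eps|\ud w\le c\eps .
\]
\item If $J$ vanishes on $\Gamma$, then $\|u_\eps-U-\Phi_\eps\|_\infty\le c\eps\log(1/\eps)$ and
$\|u_\eps-U-\Phi_\eps\|_p\le c_p\eps$ for $1\le p<\infty$. Otherwise,
\[
c_p^{-1}\eps^{3/p}\le\|u_\eps-U-\Phi_\eps\|_p\le c_p\eps^{3/p},\qquad 3\le p\le\infty .
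\]
\end{enumerate}
\end{thm}

For the model \eqref{e:iso}, the ball condition alone is enough.

\begin{thm}\label{thm:rough}
Let $D$ be a bounded $C^{1,1}$ open set, let $g$ be Lipschitz on $\partial D\times\S$, and let
$u_\eps$ solve \eqref{e:iso}. Let $U$ be the harmonic extension of $m$. Then
$\|u_\eps-U-B_\eps\|_\infty\le c\eps\log(1/\eps)$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item The order $\eps$ in Theorem \ref{thm:main}(1) is optimal unless $\nabla U\equiv0$. Indeed,
$B_\eps$ is exponentially small on compact subsets of $D$ by \eqref{e:B0}. So \eqref{e:main} gives
$\eps^{-1}L_x(u_\eps-U-B_\eps)\to-w\cdot\nabla U$ in the sense of distributions on $D\times\S$.
\item In both cases of Theorem \ref{thm:main}(3), the classical expansion has an error $O(\eps)$
in $L^3$, and hence in $L^2$. Since $\|\Phi_\eps\|_2\le c\eps^{1/2}$, this recovers the estimate of
\cite{GW23} for smooth data and identifies its leading term.
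\item Li, Lu and Sun \cite{LLS17} showed that in the disc the flat Milne problem gives the right
boundary value for the interior limit. Theorem \ref{thm:main} shows that in every smooth domain
this value is accurate to order $\eps$.
\item Reflecting boundary conditions are not treated here. Neither is the Boltzmann equation, for
which the comparison principle is not available.
\end{enumerate}
\end{remark}

\section{Proofs of Main Results}\label{s:proofs}

The first three lemmas use only \eqref{e:ball}, the bounds \eqref{e:q1}--\eqref{e:q3}, the bounds
on $k$, and the Lipschitz continuity of $k$, $g$ and $m$. We start with an estimate of the time that
a flat ray spends near height zero.

\begin{lem}\label{l:elem}
For every $\gamma>0$ there is $c$ such that, for all $\eta>0$, $|\mu|\le1$ and $z>0$,
\begin{align}
\int_0^\infty e^{-\gamma s}\1_{\{|\eta-s\mu|\le z(1+s)^2\}}\ud s&\le\frac{cz}{\eta+|\mu|},
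\label{e:el1}\\
\int_0^\infty e^{-\gamma s}\,\ell(|\eta-s\mu|)\ud s&\le c\,\ell(\eta+|\mu|).\label{e:el2}
\end{align}
\end{lem}

\begin{proof}
Let $r=\eta+|\mu|$ and $n\ge1$. We claim that $\{s\in[0,n]:|\eta-s\mu|\le z\}$ has length at most
$8nz/r$. This is clear if $|\mu|\ge r/(4n)$. Otherwise $|\eta-s\mu|\ge r/2$ on $[0,n]$, so the set is
empty unless $z\ge r/2$, and then the claim is trivial. Apply the claim with $4n^2z$ in place of $z$
on $[n-1,n]$, and sum over $n$. This gives \eqref{e:el1}.

By \eqref{e:ell},
\[
\ell(|\eta-s\mu|)\le\ell(r)+\int_0^\infty\1_{\{|\eta-s\mu|\le re^{-t}\}}\ud t .
\]
Hence \eqref{e:el2} follows from \eqref{e:el1} and $\ell\ge\log2$.
\end{proof}

For $(x,w)\in D\times\S$, let $\eta_s=\delta_D(x_s)/\eps$ if $s<\tau$, and $\eta_s=0$ if $s\ge\tau$.
This is the height of the ray stopped at its exit from $D$. Its counterpart in the tangent
half-space is $(\eta-s\mu)^+$. Since $\delta_D$ is $1$-Lipschitz and $|\mu|\le1$,
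\begin{equation}\label{e:triv}
\tau\ge\eta,\qquad \tau_0\ge\eta,\qquad \eta_s\ge\eta-s,\qquad (\eta-s\mu)^+\ge\eta-s .
\end{equation}
The next lemma plays the role of the inner ball and outer ball lemmas of \cite{LP25}.

\begin{lem}\label{l:half}
For all $x\in\CC$, $w\in\S$ and $s\ge0$,
\begin{align}
|\eta_s-(\eta-s\mu)^+|&\le\eps s^2/R,\label{e:h1}\\
|e^{-\sigma\tau}-e^{-\sigma\tau_0}|&\le\frac{c\eps}{\eta+|\mu|}\,e^{-\lambda\eta},\label{e:h2}\\
\int|e^{-\sigma\tau}-e^{-\sigma\tau_0}|\ud w&\le c\eps\,e^{-\lambda\eta}.\label{e:h3}
\end{align}
\end{lem}

\begin{proof}
Let $\rho$ be the signed distance to $\partial D$, positive in $D$, and let $\nu=\nu(y)$. By
\eqref{e:ball},
\[
R-|z-(y-R\nu)|\le\rho(z)\le|z-(y+R\nu)|-R,\qquad z\in\R^d .
\]
Take $z=x+p$, where $x=y-\delta_D(x)\nu$. Use the inequality
$|\pm a\nu+p|\le a\pm p\cdot\nu+|p|^2/(2a)$ with $a=R\mp\delta_D(x)\ge R/2$. It gives
$|\rho(x+p)-\delta_D(x)+p\cdot\nu|\le|p|^2/R$. For $p=-\eps sw$ this reads
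\begin{equation}\label{e:rho}
|\rho(x_s)/\eps-(\eta-s\mu)|\le\eps s^2/R,\qquad s\ge0 .
\end{equation}
This proves \eqref{e:h1} for $s<\tau$. At $s=\tau$ it gives $\eta-\tau\mu\le\eps\tau^2/R$. Since
$\eta>0$, it follows that
\begin{equation}\label{e:after}
\eta-s\mu\le\frac s\tau\,(\eta-\tau\mu)\le\eps s^2/R,\qquad s\ge\tau .
\end{equation}
So \eqref{e:h1} holds for $s\ge\tau$ as well, whether or not the ray returns to $D$.

Suppose that $s$ lies strictly between $\tau$ and $\tau_0$. If $\tau_0<s<\tau$, then
$\eta-s\mu<0<\rho(x_s)$, and we use \eqref{e:rho}. If $\tau<s<\tau_0$, then $\eta-s\mu>0$, and we use
\eqref{e:after}. In both cases $|\eta-s\mu|\le\eps s^2/R$. Also $s\ge\eta$ by \eqref{e:triv}. As
$2\lambda\le k_0\le\sigma\le k_1$, we obtain
\begin{equation}\label{e:between}
|e^{-\sigma\tau}-e^{-\sigma\tau_0}|\le k_1e^{-\lambda\eta}\int_0^\infty e^{-k_0s/2}\,
\1_{\{|\eta-s\mu|\le\eps s^2/R\}}\ud s .
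\end{equation}
Now \eqref{e:h2} follows from \eqref{e:el1}.

In \eqref{e:h3}, the directions with $|\mu|\ge1/2$ are covered by \eqref{e:h2}. On $(-1/2,1/2)$ the
law of $\mu$ under $\ud w$ has a bounded density. For fixed $s$, the indicator in \eqref{e:between}
confines $\mu$ to an interval of length $2\eps s/R$. Integrating first in $w$ and then in $s$, we get
\eqref{e:h3}.
\end{proof}

We use this comparison to show that $B_\eps$ almost solves the homogeneous equation.

\begin{lem}\label{l:layer}
We have
\begin{align}
|B_\eps|&\le ce^{-\lambda\eta}&&\text{on }D\times\S,\label{e:B0}\\
|B_\eps-\Phi_\eps-G_\eps|&\le c\eps\,\ell(\eps+|\mu|)\,e^{-\lambda\eta/2}&&\text{on }\CC\times\S,
\label{e:B1}\\
\int|B_\eps-\Phi_\eps|\ud w&\le c\eps\,e^{-\lambda\eta/2}&&\text{on }D.\label{e:B2}
\end{align}
Moreover, $B_\eps$ is the solution with boundary value $g-m$ and a source that is bounded in
absolute value by $c\eps e^{-\lambda\eta/2}$.
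\end{lem}

\begin{proof}
The bound \eqref{e:B0} follows from \eqref{e:q1}, \eqref{e:triv} and $E_s\le e^{-k_0s}$. Now let
$x\in\CC$, and write $h=g-m$.

\textit{Step 1.} We freeze the coefficients at $y$. For $s\le\tau$ we have
$|x_s-y|\le\eps(\eta+s)$. Hence
\[
|E_s-e^{-\sigma s}|\le c\eps s(\eta+s)e^{-k_0s},\qquad
|h(x_\tau,w)-h(y,w)|\le c\eps(\eta+\tau).
\]
We also have
\[
|q_\eps(x_s,w)-q(y,\eta_s,w)|\le c\eps(\eta+s)e^{-\lambda(\eta-s)},\qquad s<\tau .
\]
Indeed, if $x_s\in\CC$, its nearest boundary point is within $2\eps(\eta+s)$ of $y$, and \eqref{e:q2}
applies. If $x_s\notin\CC$, then $\eps(\eta+s)\ge R/2$, and \eqref{e:q1} applies. Let
\[
B'=e^{-\sigma\tau}h(y,w)+\int_0^\tau e^{-\sigma s}q(y,\eta_s,w)\ud s .
\]
The three bounds above and \eqref{e:triv} yield $|B_\eps-B'|\le c\eps(1+\eta)e^{-\lambda\eta}$.

\textit{Step 2.} By the definition of $J$,
\[
B'=e^{-\sigma\tau}J+\int_0^\infty e^{-\sigma s}q(y,\eta_s,w)\ud s,\qquad
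\Phi_\eps=e^{-\sigma\tau_0}J+\int_0^\infty e^{-\sigma s}q(y,(\eta-s\mu)^+,w)\ud s .
\]
Let $a_s$ be the distance between $\eta_s$ and $(\eta-s\mu)^+$, and let $b_s$ be the larger of these
two numbers. By \eqref{e:q3} and \eqref{e:triv},
\[
|B'-\Phi_\eps-G_\eps|\le ce^{-\lambda\eta}\int_{\{a_s>0\}}e^{-k_0s/2}\,a_s\,\ell(b_s)\ud s .
\]
Put $z_s=\eps s^2/R$. We claim that, when $a_s>0$,
\begin{equation}\label{e:claim}
a_s\ell(b_s)\le z_s\min\{\ell(z_s),\ \ell(|\eta-s\mu|)\}.
\end{equation}
We have $a_s\le b_s$, and $a_s\le z_s$ by \eqref{e:h1}. Therefore
$a_s\ell(b_s)\le a_s\ell(a_s)\le z_s\ell(z_s)$, which is the first bound. If $\eta-s\mu>0$, the
second bound follows from $b_s\ge\eta-s\mu$. If $\eta-s\mu\le0$, then $\eta_s=a_s>0$, so
$|\eta-s\mu|\le z_s$ by \eqref{e:rho}, and the second bound follows from the first.

We integrate \eqref{e:claim} with the help of \eqref{e:ell} and \eqref{e:el2}, and find
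\[
|B'-\Phi_\eps-G_\eps|\le c\eps\min\{\ell(\eps),\ell(\eta+|\mu|)\}\,e^{-\lambda\eta}.
\]
Together with Step 1, this proves \eqref{e:B1}.

\textit{Step 3.} Since $\int\ell(|\mu|)\ud w<\infty$, the bounds \eqref{e:B1} and \eqref{e:h3} give
\eqref{e:B2} on $\CC$. Outside $\CC$ we have $e^{-\lambda\eta/2}\le c\eps$, so \eqref{e:B2} follows
from \eqref{e:B0}. By \eqref{e:B}, $B_\eps$ is the solution with boundary value $h$ and source
\[
q_\eps-K_xB_\eps=\1_\CC\,(K_y-K_x)\Phi_\eps+K_x(\Phi_\eps-B_\eps).
\]
The first term is at most $c\eps\eta e^{-\lambda\eta}$ in absolute value. The second is controlled by
\eqref{e:B2}, because $k\le k_1$.
\end{proof}

We recall the Hilbert expansion. For $F\in C^\infty(\overline D)$, let $F_1=-\chi\cdot\nabla F$. The
average of $w\cdot\nabla F_1$ is $\AA F$, so we may define
\[
F_2=L_x^{-1}(\AA F-w\cdot\nabla F_1),\qquad F^\eps=F+\eps F_1+\eps^2F_2 .
\]
A direct computation gives
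\begin{equation}\label{e:hilbert}
\LL F^\eps=\eps^2\AA F+\eps^3\,w\cdot\nabla F_2 .
\end{equation}
Note that $F_2$ is a linear combination of the first and second derivatives of $F$, with smooth
coefficients that do not depend on $F$.

The last lemma says that, on average, a particle undergoes $O(\eps^{-2})$ collisions before it
leaves $D$, and only $O(1)$ of them occur in the boundary layer.

\begin{lem}\label{l:stab}
Assume {\rm (A)} and {\rm (B)}. Let $u$ be the solution with boundary value $h$ and source $b$, where
$|h|\le1$ and $|b|\le\eps^2+e^{-\lambda\eta/2}$. Then $\|u\|_\infty\le c$.
\end{lem}

\begin{proof}
Choose $\tilde\delta\in C^\infty(\overline D)$ that is positive in $D$ and equals $\delta_D$ on
$\CC$. For $0<\beta\le\min\{1,\lambda/2\}$ let $F=e^{-\beta\tilde\delta/\eps}$. For $j=1,2,3$ we have
$\eps^j|\nabla^jF|\le c(\beta^j+\eps)F$, with $c$ independent of $\beta$. Hence $|F^\eps|\le c$, and
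\eqref{e:hilbert} gives
\[
\LL F^\eps\le\big(-\beta^2\,\nabla\tilde\delta\cdot A\nabla\tilde\delta+c\beta^3+c\eps\big)F .
\]
On $\CC$ we have $|\nabla\tilde\delta|=1$. We fix $\beta$ so small that the bracket is at most
$-c_1<0$ on $\CC$ for all small $\eps$. Outside $\CC$, both $F$ and $e^{-\lambda\eta/2}$ are
exponentially small in $1/\eps$. Thus
\begin{equation}\label{e:sub}
\LL F^\eps\le-c_1e^{-\lambda\eta/2}+c_2\eps^2\quad\text{on }D\times\S .
\end{equation}
Let $H\in C^\infty(\overline D)$ solve $\AA H=2$ with $H=0$ on $\partial D$. Then $|H^\eps|\le c$, and
$\LL H^\eps\ge\eps^2$ by \eqref{e:hilbert}. For a large constant $c_3$, the function
$\psi=c_3+(1+c_2/c_1)H^\eps-F^\eps/c_1$ satisfies
\begin{equation}\label{e:psi}
1\le\psi\le c,\qquad \LL\psi\ge\eps^2+e^{-\lambda\eta/2}.
\end{equation}
The comparison principle gives $|u|\le\psi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
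(1) Let $Z=U_2+L_x^{-1}(f-\overline f)$ and $W=U-\eps\chi\cdot\nabla U+\eps^2Z$. By
\eqref{e:hilbert},
\begin{equation}\label{e:W}
\LL W=\eps^2f+\eps^3\,w\cdot\nabla Z .
\end{equation}
Recall that $U=m$ on $\partial D$. By Lemma \ref{l:layer}, the function $u_\eps-W-B_\eps$ is a
solution whose boundary value is $O(\eps)$ and whose source is at most
$c\eps(\eps^2+e^{-\lambda\eta/2})$ in absolute value. By Lemma \ref{l:stab} it is $O(\eps)$. Since
$W-U=O(\eps)$, this proves (1).

(2) Both estimates follow from (1) and \eqref{e:B0}--\eqref{e:B2}. For later use, note that
$\ell(|\mu|)\in L^p(\S)$ for finite $p$, so the same bounds give
\begin{equation}\label{e:Lp}
\|u_\eps-U-\Phi_\eps-G_\eps\|_p\le c_p\eps,\qquad 1\le p<\infty .
\end{equation}

(3) Suppose first that $J=0$ on $\Gamma$. By (2) and \eqref{e:Lp}, it is enough to show that
$|G_\eps|\le c\eps$. The set $\Sigma$ is not empty, because $D$ is bounded. Let
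$\theta=\operatorname{dist}(y,\Sigma)$. Since $J$ and $\nu$ are Lipschitz,
$|J(y,w)|\le c(|\mu|+\theta)$. By \eqref{e:h2},
\[
|\mu|\,|e^{-\sigma\tau}-e^{-\sigma\tau_0}|\le c\eps .
\]
The second fundamental form vanishes on $\partial D\cap B(y,\theta)$. So there is $c_1=c_1(D)>0$
such that $D$ coincides with the tangent half-space inside $B(y,c_1\theta)$. If
$\min\{\tau,\tau_0\}<c_1\theta/(2\eps)$, then by \eqref{e:triv} the ray stays in this ball up to that
time, and $\tau=\tau_0$. Consequently
\[
\theta\,|e^{-\sigma\tau}-e^{-\sigma\tau_0}|\le\theta e^{-k_0c_1\theta/(2\eps)}\le c\eps .
\]
This proves $|G_\eps|\le c\eps$.

Suppose next that $J$ does not vanish identically on $\Gamma$. For $3\le p<\infty$, we use
\eqref{e:h2} and normal coordinates in $\CC$ to get
\[
\|G_\eps\|_p^p\le c\eps\int\!\!\int_0^\infty\min\Big\{1,\frac{\eps}{\eta+|\mu|}\Big\}^p\ud\eta\ud w
\le c\eps^3 .
\]
With \eqref{e:Lp}, this gives the upper bound. For $p=\infty$ the upper bound follows from (2).

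For the lower bound, let $\kappa(y,w)=w\cdot\nabla^2\rho(y)w$, where $\rho$ is the signed distance.
On tangent vectors, $\kappa$ is the second fundamental form up to sign. A nonzero quadratic form is
nonzero on a dense set of unit vectors, so $\{\kappa\ne0\}$ is dense in $\Gamma$. Hence some point of
$\Gamma$ has a neighborhood $\mathcal O$ in $\partial D\times\S$ on which $|J|\ge c_2$ and
$|\kappa|\ge c_2$. Consider the pairs $(x,w)$ with
\[
(y,w)\in\mathcal O,\qquad \eta\in[\eps,2\eps],\qquad \mu\in[\eps,2\eps].
\]
They form a set of measure at least $c\eps^3$. On this set $\tau_0\in[1/2,2]$, and Taylor's formula
gives
\begin{equation}\label{e:taylor}
\eps^{-2}\rho(x_s)=\eps^{-1}(\eta-s\mu)+\tfrac12\kappa(y,w)s^2+O(\eps)
\end{equation}
for bounded $s$. The first term on the right is at most $2|s-\tau_0|$ in absolute value. So there is
$c_3>0$ such that $\rho(x_s)\ne0$ whenever $|s-\tau_0|\le c_3$. Since $\rho(x_\tau)=0$, we have
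$|\tau-\tau_0|>c_3$, and therefore $|G_\eps|\ge c_4$. By (2), $|u_\eps-U-\Phi_\eps|\ge c_4/2$ on this
set, and the lower bound follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rough}]
Here $k_0=k_1=1$. By Proposition \ref{p:reg}, $m$ is Lipschitz and \eqref{e:q1}--\eqref{e:q3} hold. So
Lemmas \ref{l:half} and \ref{l:layer} are available. We have to replace the barrier and the interior
approximation.

Let $\beta=\lambda/2\le1/4$ and $F=e^{-\beta\eta}$. The function
\[
\varphi=T_\eps[2,F]=e^{-\tau}+\int_0^\infty e^{-s}e^{-\beta\eta_s}\ud s
\]
takes values in $[0,2]$ and is a solution with source $F-\overline\varphi$. On $\CC$, the bounds
\eqref{e:h1}, \eqref{e:h3} and \eqref{e:triv} give
\begin{align*}
\overline\varphi&\ge\int\Big(e^{-\tau_0}+\int_0^\infty e^{-s}e^{-\beta(\eta-s\mu)^+}\ud s\Big)\ud w
-c\eps F\\
&\ge\int\!\!\int_0^\infty e^{-s}e^{-\beta(\eta-s\mu)}\ud s\ud w-c\eps F
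=F\int\frac{\ud w}{1-\beta^2\mu^2}-c\eps F\ge\Big(1+\frac{\beta^2}{2d}\Big)F .
\end{align*}
In the second inequality we used that removing the positive part adds
$e^{-\tau_0}\beta\mu/(1-\beta\mu)\le e^{-\tau_0}$ to the inner integral. Outside $\CC$ we have
$F\le c\eps^2$. So the source of $\varphi$ satisfies the bound \eqref{e:sub}. Also
$\LL(-|x|^2+2\eps\,w\cdot x)=2\eps^2$. With these two functions in place of $F^\eps$ and $H^\eps$, the
conclusion of Lemma \ref{l:stab} follows as before.

Next we show that
\begin{equation}\label{e:loglip}
|U(x)-U(x')|\le c\,|x-x'|\,\ell(|x-x'|),\qquad x,x'\in\overline D .
\end{equation}
Let $z\in\partial D$ and $0<r\le\operatorname{diam}(D)$. Take the outer ball at $z$ with radius
$r'=\min\{R,r/3\}$. Take the radial harmonic function that vanishes on its boundary and equals $1$
on the concentric sphere of radius $2r'$. Comparison with this function shows that the harmonic
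measure of $\partial D\setminus B(z,r)$, seen from $x$, is at most $c|x-z|/r$. Since $m$ is Lipschitz,
\[
|U(x)-m(z)|\le c\int_0^{\operatorname{diam}(D)}\min\{1,|x-z|/r\}\ud r\le c\,|x-z|\,\ell(|x-z|).
\]
The maximum principle for $U(\cdot+p)-U$ on $D\cap(D-p)$ now gives \eqref{e:loglip}.

Let $W=T_\eps[m,U]=\int_0^\infty e^{-s}U(x_{\min\{s,\tau\}})\ud s$. It is the solution with boundary
value $m$ and source $U-\overline W$, and $|W-U|\le c\eps\ell(\eps)$ by \eqref{e:loglip}. For
$s<\eta$, the average of $U(x_s)$ over $w$ is $U(x)$ by the mean value property. Thus
\[
|U-\overline W|\le c\int_\eta^\infty e^{-s}\,\eps s\,\ell(\eps s)\ud s\le c\eps\,\ell(\eps)\,e^{-\eta/2}.
\]
By Lemma \ref{l:layer}, $u_\eps-W-B_\eps$ has boundary value zero and a source bounded by
$c\eps\ell(\eps)e^{-\lambda\eta/2}$. It is therefore $O(\eps\ell(\eps))$.
\end{proof}

\section{Examples}\label{s:ex}

We assume (A) and (B) in this section. The first two examples concern the grazing term $G_\eps$. The
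last two extend the expansion.

\begin{example}[Failure of the classical expansion in every domain]
Let $k\equiv1$, $f=0$ and $g(y,w)=(w\cdot\nu(y))^2$. The Milne solution $v$ is nonnegative, and
$v(0,w)=\mu^2$ for $\mu>0$. Hence $J=-\overline v(0)<0$ on $\Gamma$. By Theorem \ref{thm:main}(3),
$\|u_\eps-U-\Phi_\eps\|_\infty$ stays away from zero. So the phenomenon found in \cite{WG15} for the
disc occurs in all bounded smooth open sets.
\end{example}

\begin{example}[Shadows]
Fix $y$ and a tangent direction $w_0$, and let $\kappa=\kappa(y,w_0)$. Let $w\to w_0$ with
$\eta=a\eps$ and $\mu=b\eps$, where $a,b>0$ and $b^2\ne2a\kappa$. Then $\tau_0=a/b$. By Taylor's
formula as in \eqref{e:taylor}, $\tau$ converges to the smallest positive root of
\[
a-bs+\tfrac12\kappa s^2=0,
\]
or to $\infty$ if there is none. Where the boundary is convex we have $\kappa\le0$, and the root
depends continuously on $(a,b)$. Where $\kappa>0$, the root disappears across the curve
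$b^2=2a\kappa$. This is the edge of the shadow cast by the boundary. If $J(y,w_0)\ne0$, the limiting
profile of $u_\eps$ jumps there, and $G_\eps$ carries the whole jump.
\end{example}

\begin{example}[Vacuum boundary and the extrapolation length]
Let $g=0$, so that $m=0$ and $B_\eps=0$. By \eqref{e:W}, $(u_\eps-W)/\eps$ is the solution with boundary
value $\chi\cdot\nabla U-\eps Z$ and source $-\eps^2w\cdot\nabla Z$. By the comparison principle,
dropping $\eps Z$ from the boundary value changes it by $O(\eps)$. Let $V$ and $\widetilde B_\eps$ be the
interior term and the layer for the data $\tilde g=\chi\cdot\nabla U$ and $\tilde f=-w\cdot\nabla Z$.
Theorem \ref{thm:main}(1) gives
\[
\big\|u_\eps-U-\eps\,(V-\chi\cdot\nabla U+\widetilde B_\eps)\big\|_\infty\le c\eps^2 .
\]
Suppose that $k\equiv1$ and that $f$ does not depend on $w$. Then $Z$ is even in $w$, so $V$ is
harmonic. Also $\tilde g=-\mu\,\partial_\nu U$, so $V=-\Lambda_d\,\partial_\nu U$ on $\partial D$, where
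$\Lambda_d$ is the limit at infinity of the Milne solution with boundary value $\mu$. For $d=3$ this
is the classical extrapolation length $0.7104\ldots$ (see \cite{BSS84}). Thus the extrapolated
boundary condition is accurate to order $\eps^2$ in non-convex domains as well.
\end{example}

\begin{example}[The evolution problem]\label{ex:time}
Consider $\eps^2\partial_tu_\eps+\LL u_\eps=0$ for $0<t\le T$, with smooth in-flow data $g(t,y,w)$ and
smooth initial data $u_0(x,w)$. Assume that $u_0(y,w)=g(0,y,w)=\overline{u_0}(y)$ on
$\partial D\times\S$. Let $m(t)$ and $B_\eps(t)$ be built from $g(t,\cdot)$. Let $U$ solve
$\partial_tU+\AA U=0$ with boundary value $m(t)$ and initial value $\overline{u_0}$. Assume also the
usual compatibility conditions, under which $U$ is smooth on $[0,T]\times\overline D$. With the
initial layer $I_\eps=e^{-tL_x/\eps^2}(u_0-\overline{u_0})$, we have
\[
\sup_{0\le t\le T}\|u_\eps-U-B_\eps-I_\eps\|_\infty\le c\eps .
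\]

To prove this, note that the comparison principle holds as in Section \ref{s:prelim}, with the
characteristics $(t-\eps^2s,x_s)$ also stopped at time zero. By \eqref{e:hilbert}, the source of
$U^\eps$ is $O(\eps^3)$. By linearity, $\partial_tB_\eps$ is the layer built from $\partial_tg$. So Lemma
\ref{l:layer} shows that the source of $B_\eps$ is $O(\eps e^{-\lambda\eta/2})$.

On functions of mean zero, $L_x$ agrees with the operator $v\mapsto L_xv+k_0\overline v$. Since
$k-k_0\ge0$, the semigroup $e^{-sL_x}$ has norm at most $e^{-k_0s}$ on such functions. By Duhamel's
formula, the source $\eps\,w\cdot\nabla_xI_\eps$ of $I_\eps$ is $O(\eps e^{-k_0t/(2\eps^2)})$.

Finally, $B_\eps(0)=0$, and $I_\eps=0$ on $\partial D$. Hence the initial and boundary values of
$u_\eps-U^\eps-B_\eps-I_\eps$ are $O(\eps)$. The claim follows by comparison with
$c\eps\,(\psi+1-e^{-k_0t/(2\eps^2)})$, where $\psi$ is the function in \eqref{e:psi}.
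\end{example}

\section{Appendix}\label{s:app}

\subsection{Solvability of the Milne problem}

The result of this subsection is classical; see \cite{BLP79,BSS84}. We include a proof because we
need it in a weighted supremum norm, with a source, and uniformly in $y$.

Fix $y\in\partial D$, and write $K=K_y$ and $L=L_y$. A bounded Borel function $v$ on
$[0,\infty)\times\S$ is a \emph{Milne solution with data $(h,b)$} if $v=T_0[h,Kv+b]$. Equivalently,
$v(0,w)=h(w)$ for $\mu>0$, and
\[
\mu\partial_\eta v+Lv=b .
\]
Here, for $\mu\ne0$, the function $v(\cdot,w)$ is Lipschitz and the equation holds for almost every
$\eta$. For $\mu=0$ the equation reads $Lv=b$ and holds for every $\eta$. Let
$\|b\|_{(\lambda)}=\sup e^{\lambda\eta}|b|$.

\begin{prop}\label{p:milne}
There are $\lambda\in(0,k_0/2]$ and $c$, independent of $y$, with the following property. If
$\|h\|_\infty+\|b\|_{(\lambda)}\le1$, there is a unique Milne solution $v$ with data $(h,b)$, and there
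is a number $m$ such that $|m|+\|v-m\|_{(\lambda)}\le c$.
\end{prop}

\begin{proof}
Let $Nv=T_0[0,Kv]$. We shall use that, for $h\ge0$,
\begin{equation}\label{e:doeblin}
K(e^{-\sigma\tau_0}h)\ge k_0e^{-2k_1\eta}\int_{\{\mu>1/2\}}h\ud w .
\end{equation}

\textit{Step 1.} We show that a bounded function with $v\le Nv$ is nonpositive. This gives
uniqueness and a comparison principle. We have $1-N^21=e^{-\sigma\tau_0}+N(e^{-\sigma\tau_0})$. Use the
first term if $\tau_0\le1$, and the second term with \eqref{e:doeblin} otherwise. This gives
$1-N^21\ge c_1e^{-2k_1\eta}$.

Let $\varphi_1=L^{-1}\mu$. The function $\Psi=\eta-\varphi_1+\|\varphi_1\|_\infty$ is nonnegative and
satisfies $\mu\partial_\eta\Psi+L\Psi=0$, so $N\Psi\le\Psi$. For $a>0$, the function $z=v-a\Psi$ thus
satisfies $z\le Nz\le N^2z$. If $M=\sup z>0$, then $z\le M(1-c_1e^{-2k_1\eta})$. This is impossible,
since $z<0$ for large $\eta$. Hence $z\le0$, and we let $a\to0$.

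\textit{Step 2.} Let $\alpha=\overline{\mu\varphi_1}=\nu\cdot A(y)\nu$, which is bounded below by a
positive constant. Let $\varphi_2=L^{-1}(\mu\varphi_1-\alpha)$ and
$\varphi=e^{-\lambda\eta}(1+\lambda\varphi_1+\lambda^2\varphi_2)$. Then
\[
\mu\partial_\eta\varphi+L\varphi=-\lambda^2e^{-\lambda\eta}(\alpha+\lambda\mu\varphi_2).
\]
For every sufficiently small $\lambda$, a multiple $\psi_0$ of $2-\varphi$ therefore satisfies
$1\le\psi_0\le c$ and $\psi_0\ge T_0[1,e^{-\lambda\eta}]+N\psi_0$. Hence the series
$v=\sum_{j\ge0}N^jT_0[h,b]$ converges absolutely. Its sum is a Milne solution, and $|v|\le\psi_0\le c$.

\textit{Step 3.} Let $\omega(a)$ be the oscillation of $v$ over $[a,\infty)\times\S$. Suppose first
that $b=0$ and $0\le h\le1$, so that $0\le v\le1$. After replacing $(h,v)$ by $(1-h,1-v)$ if necessary,
we may assume that the mean of $h$ over $\{\mu>1/2\}$ is at least $1/2$. We have
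$v\ge N(e^{-\sigma\tau_0}h)$, and $\tau_0\ge1$ when $\eta=1$. So \eqref{e:doeblin} gives
$v(1,\cdot)\ge\theta$, where $\theta\in(0,1)$ depends only on $d$, $k_0$ and $k_1$. Step 1, applied to
$v(1+\cdot,\cdot)$, shows that $\omega(1)\le1-\theta$. By an affine change of $h$, we get
$\omega(1)\le(1-\theta)\operatorname{osc}h$ for every bounded $h$.

In the general case, $v(j+\cdot,\cdot)$ is the sum of the Milne solutions with data $(v(j,\cdot),0)$
and $(0,b(j+\cdot,\cdot))$. By Step 2, the second one is bounded by $ce^{-\lambda j}$. Therefore
\[
\omega(j+1)\le(1-\theta)\,\omega(j)+ce^{-\lambda j},\qquad j=0,1,2,\dots
\]
We fix $\lambda$ so small that also $e^{-\lambda}>1-\theta$. Then $\omega(j)\le ce^{-\lambda j}$, which
proves the proposition.
\end{proof}

\subsection{Regularity of the scattering term}

The layer $\Phi$ is in general discontinuous at $\eta=\mu=0$, but its scattering term $q$ is much
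better behaved. For isotropic scattering, the logarithm in \eqref{e:q3} is the familiar singularity
of Hopf's function \cite{Ho34}.

\begin{prop}\label{p:reg}
Under {\rm (A)} and {\rm (B)}, the function $m$ is smooth and \eqref{e:q1}--\eqref{e:q3} hold. Under the
assumptions of Theorem \ref{thm:rough}, the function $m$ is Lipschitz and the same bounds hold.
\end{prop}

\begin{proof}
The bound \eqref{e:q1} is contained in Proposition \ref{p:milne}.

\textit{Step 1.} Fix $y_0\in\partial D$. Let $\mathcal M(h,b)=m$ and $\mathcal P(h,b)=v-m$ be the
bounded linear maps given by Proposition \ref{p:milne} at $y_0$. For $y$ near $y_0$, choose rotations
$O_y$ that depend smoothly on $\nu(y)$, with $O_{y_0}=I$ and $O_y\nu(y_0)=\nu(y)$. Let $\widetilde L_y$ be
the collision operator with kernel $k(y,O_yw,O_yw')$, and let $\tilde g_y=g(y,O_y\,\cdot)$. For $y$
close to $y_0$, the equation
\[
\widetilde\Phi_y=\mathcal P\big(\tilde g_y,(L_{y_0}-\widetilde L_y)\widetilde\Phi_y\big)
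\]
is solved by a Neumann series in the norm $\|\cdot\|_{(\lambda)}$. Both collision operators annihilate
constants. So, by uniqueness,
\[
m(y)=\mathcal M\big(\tilde g_y,(L_{y_0}-\widetilde L_y)\widetilde\Phi_y\big),\qquad
\Phi(y,\eta,O_yw)=\widetilde\Phi_y(\eta,w).
\]
Under (A) and (B), the maps $y\mapsto\widetilde L_y$ and $y\mapsto\tilde g_y$ are smooth in the operator
norm and the supremum norm. Hence $m$ and $y\mapsto\widetilde\Phi_y$ are smooth. In the setting of
Theorem \ref{thm:rough}, $\widetilde L_y=L_{y_0}$ and $y\mapsto\tilde g_y$ is Lipschitz, so $m$ and
$y\mapsto\widetilde\Phi_y$ are Lipschitz. In both cases, \eqref{e:q2} follows from the compactness of
$\partial D$ and the formula
\[
q(y,\eta,w)=\int k(y,w,O_yw')\,\widetilde\Phi_y(\eta,w')\ud w' .
\]

\textit{Step 2.} Fix $y$ and $t\in(0,1]$. The function $z(\eta,w)=\Phi(y,\eta+t,w)-\Phi(y,\eta,w)$ is
the Milne solution with data $(h,0)$, where $h=z(0,\cdot)$. Since $\mu\partial_\eta\Phi=-L\Phi$ is
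bounded, $|h|\le ct/\mu$ for $\mu>0$. Write
\[
z=z_0+z_1+z_2,\qquad z_0=e^{-\sigma\tau_0}h,\qquad z_1=Nz_0 .
\]
Then $z_2$ is the Milne solution with data $(0,Kz_1)$. For $\eta>0$ we have
\[
|z_0|\le\frac{ct}{\mu}\,e^{-k_0\eta/\mu}\,\1_{\{\mu>0\}}\le\frac{ct\,e^{-\lambda\eta}}{\eta+|\mu|},
\qquad\text{and so}\qquad |Kz_0|\le ct\,\ell(\eta)\,e^{-\lambda\eta}.
\]
By \eqref{e:el2}, whose proof only needs $\eta+|\mu|>0$, we get
$|z_1|\le ct\,\ell(\eta+|\mu|)e^{-\lambda\eta}$. Thus $\|Kz_1\|_{(\lambda)}\le ct$. The functions $z$,
$z_0$ and $z_1$ tend to zero as $\eta\to\infty$, and hence so does $z_2$. Proposition \ref{p:milne} then
gives $\|z_2\|_{(\lambda)}\le ct$. Altogether,
\[
|q(y,\eta+t,w)-q(y,\eta,w)|=|Kz|\le ct\,\ell(\eta)\,e^{-\lambda\eta},\qquad\eta>0 .
\]
So $q$ is locally Lipschitz in $\eta>0$, with $|\partial_\eta q|\le c\,\ell(\eta)e^{-\lambda\eta}$. By
dominated convergence, it is also continuous at $\eta=0$. Since $\ell$ decreases, its mean over
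$[\eta_1,\eta_2]$ is at most its mean over $[0,\eta_2]$. By \eqref{e:ell}, the latter is at most
$\ell(\eta_2)+1$. This proves \eqref{e:q3}.
\end{proof}

\end{document}
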